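# Kernels and stable measures beyond standard Borel spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jamneshan, Kupper and Streckfuß identified probability kernels on a standard Borel space $E$ with stable probability measures on $L^0(E)$, in the sense of conditional set theory. We extend this bijection to arbitrary products of Radon spaces and compact Hausdorff spaces, the latter with their Baire σ-algebras. We also show that their representation of kernels on arbitrary measurable spaces is false as stated, and that it becomes true after one enlargement of the probability space. Without any countability assumption on $E$, we characterize the laws whose conditional distributions are all stable measures, both with and without enlargement. Finally, we determine the probability spaces over which either direction of the correspondence holds for every $E$.

## 1. Introduction

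### Setting

Throughout, $(E,\mathscr E)$ is a nonempty measurable space. A *base* is a complete probability space $(\Omega,\mathscr F,P)$. An *extension* of it is a base $\Omega'$ with a measure-preserving map $p:\Omega'\to\Omega$.

We recall the definitions of [JKS]. Let $X=L^0_m(E)$ be the set of measurable maps $\Omega\to E$, modulo a.s. equality. A nonempty $V\subseteq X$ is *stable* if it is closed under gluing along countable measurable partitions of $\Omega$. A *conditional subset* $V|A$ consists of the restrictions to $A\in\mathscr F$ of the members of a stable set $V$. Conditional subsets can themselves be glued. They form a complete Boolean algebra under the order
$$V|A\sqsubseteq W|B\iff A\subseteq B\text{ a.s. and }V|A\subseteq W|A .$$

Let $\Sigma$ be the smallest family that contains the sets $L^0_m(F)$, $F\in\mathscr E$, and is closed under gluing, complements and countable suprema. Here $L^0_m(\emptyset)$ means the least element. This is the stable σ-algebra $\Sigma(\mathcal R)$ of [JKS]. A *stable probability measure* is a countably additive map $\mu:\Sigma\to L^0_+$ that commutes with gluing, has $\mu(X)=1$, and satisfies $\mu(V|A)=0$ off $A$.

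A *conditional law* is a map $m:\mathscr E\to L^0_+$ with $m(E)=1$ and $m(\bigcup F_n)=\sum m(F_n)$ a.s. for every disjoint sequence. Its *mean* is the probability $F\mapsto\mathbb E\,m(F)$. Conditional laws pull back to extensions. Let $\mathsf C=\mathsf C(\Omega,E)$ be the set of all conditional laws. We compare three subsets.

* $\mathsf K$ consists of the laws $m(F)=\kappa(\cdot,F)$ given by probability kernels $\kappa$.
* $\mathsf D$ consists of the conditional distributions, given $\mathscr F$, of random elements defined on extensions. Equivalently, there is a probability $\pi_m$ on $\mathscr F\otimes\mathscr E$ with $\pi_m(A\times F)=\int_A m(F)\,dP$. Thus $\mathsf K\subseteq\mathsf D$.
* $\mathsf S$ consists of the *stable* laws, those of the form $m(F)=\mu(L^0_m(F))$ for a stable probability measure $\mu$. The measure $\mu$ is unique by Proposition 6.

### Previous results

The main theorem of [JKS], Theorem 4.1, states that $\mathsf K=\mathsf S$ when $E$ is standard Borel. Its part (i) also asserts $\mathsf K\subseteq\mathsf S$ for every $E$. Example 4.3 and Theorem 4.4 there assert the corresponding representation for all conditional distributions. **Both general assertions are false**; see Example 7. Avilés and Zapata [AZ] later represented Markov kernels by Borel probability measures in a Boolean-valued model. We know of no earlier proof of $\mathsf K=\mathsf S$ beyond standard Borel spaces.

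The existence of kernels is a classical subject. Liftings give disintegrations of Radon measures [IT], and a canonical version appears in [JT]. Necessary and sufficient conditions were given by Pachl [P] and Faden [F]; for countably generated spaces the condition is perfectness. De Finetti's theorem holds with kernels when the marginal is Radon [PRS], but fails for general $E$ [DF]. These results do not address $\mathsf S$, which in general neither contains nor is contained in $\mathsf K$.

### New results

Call a probability $\lambda$ on $E$ a *Radon image* if $\lambda=\phi_*\rho$, where $\rho$ is a Radon probability on a compact Hausdorff space $K$ and $\phi:K\to E$ is Borel measurable. Let $\mathfrak R$ be the class of measurable spaces on which every probability is a Radon image.

**Theorem 1 (the bijection without separability).**

(a) Over any base, a conditional law whose mean is a Radon image lies in $\mathsf K\cap\mathsf S$. Hence $\mathsf K=\mathsf S=\mathsf D=\mathsf C$ for $E\in\mathfrak R$.

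(b) The class $\mathfrak R$ contains every Radon space with its Borel σ-algebra and every compact Hausdorff space with its Baire σ-algebra. It is closed under products of any cardinality.

A Radon space is a Hausdorff space on which every Borel probability is Radon. So the bijection of [JKS], with its reciprocity identities, holds for universally measurable subsets of Polish spaces, for the Hilbert space $\ell^2(\omega_1)$, and for the path space $\mathbb R^T$ with arbitrary $T$.

An *i.i.d. sample* of $m$ is a sequence $(\xi_n)$ on an extension $p:\Omega'\to\Omega$ such that, for all $n$, $A$ and $F_i$,
$$P'\big(p\in A,\ \xi_1\in F_1,\dots,\xi_n\in F_n\big)=\int_A\prod_{i\le n}m(F_i)\,dP. \tag{1}$$

**Theorem 2 (arbitrary state spaces).** Let $E$ be any measurable space.

(a) Every base has an extension $\Omega'$ such that $\mathsf K(\Omega',E)\subseteq\mathsf S(\Omega',E)$ and every conditional law over $\Omega'$ with perfect mean is stable.

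(b) A conditional law becomes stable on some extension if and only if it has an i.i.d. sample.

(c) A probability $Q$ on $E^{\mathbb N}$ is exchangeable if and only if there is a stable probability measure $\mu$, over some base, with
$$Q(F_1\times\dots\times F_n\times E\times\cdots)=\mathbb E\prod_{i\le n}\mu(L^0_m(F_i))$$
for all $n$ and $F_i$.

Recall that a probability space $(Z,\mathscr Z,\rho)$ is *perfect* if, for every measurable $f:Z\to\mathbb R$, the set $f(Z)$ contains a Borel set of full $f_*\rho$-measure. Equivalently, there is a map $s:\mathbb R\to Z$ with $f(s(r))=r$ for $f_*\rho$-almost all $r$. We say that the space *has measurable sections* if $s$ can always be chosen measurable from the completion of $f_*\rho$ to $\mathscr Z$.

**Theorem 3 (exact conditions).** Let $\lambda$ be a probability on any measurable space $E$.

(A) The following are equivalent:

1. Over every base, every conditional law with mean $\lambda$ is stable.
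2. Over every base, every conditional distribution with mean $\lambda$ is stable.
3. $(E\times[0,1],\mathscr E\otimes\mathscr B,\lambda\otimes\mathrm{Leb})$ has measurable sections, where $\mathscr B$ is the Borel σ-algebra.

(B) The following are equivalent:

1. Every conditional law with mean $\lambda$, over any base, becomes stable on some extension.
2. The same holds for every conditional distribution with mean $\lambda$.
3. $\lambda$ is perfect.

(C) If $\mathscr E$ is countably generated, then $\mathsf D\subseteq\mathsf S$ over every base if and only if $E\in\mathfrak R$, if and only if every probability on $E$ is perfect.

Thus, among countably generated spaces, the identity $\mathsf K=\mathsf S=\mathsf D=\mathsf C$ of Theorem 1 holds over all bases on no class larger than $\mathfrak R$. The last theorem shows that the extension in Theorem 2(a) is needed.

**Theorem 4 (exact conditions on the base).** Fix a base $\Omega$.

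(a) $\mathsf K\subseteq\mathsf S$ for all $E$ if and only if $\mathsf D\subseteq\mathsf S$ for all $E$, if and only if
$$u^{-1}(M)\in\mathscr F\quad\text{for every real random variable }u\text{ and every }M\subseteq\mathbb R. \tag{$*$}$$

(b) $\mathsf S\subseteq\mathsf K$ for all $E$ if and only if $\mathsf S=\mathsf K$ for all $E$, if and only if $\Omega$ is purely atomic.

A base that satisfies $(*)$ and is not purely atomic yields an extension of Lebesgue measure to all subsets of $[0,1]$. Under the continuum hypothesis, therefore, $(*)$ also means purely atomic. The four theorems themselves are proved in ZFC.

**Sources of the methods.** The construction of kernels from a lifting is that of [IT], so the kernel half of Theorem 1(a) is essentially classical. The use of liftings for measurable selection goes back to Edgar and Graf [E, Gr]; related section properties are studied in [R]. Adjoining fresh coordinates is a saturation argument in the spirit of [HK]. The conditional independence used in Theorem 2(c) is known [O].

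## 2. A criterion for stability

Let $\mathfrak A$ be the measure algebra of $\Omega$. Call $\chi:X\to\mathfrak A$ *local* if $x=y$ a.s. on $B$ implies $\chi(x)\cap B=\chi(y)\cap B$. For local $\chi$, the supremum $\sup_x\chi(x)$ is attained. Indeed, it is a countable union $\bigcup\chi(x_n)$, and we can glue the $x_n$ along a disjoint refinement.

**Lemma 5.** Put $\chi_{V|A}(x)=\sup\{B\subseteq A:x|B\in V|B\}$. Then $V|A\mapsto\chi_{V|A}$ is an order isomorphism from the conditional subsets onto the local maps, ordered pointwise. Under it, Boolean operations and gluing are computed pointwise.

*Proof.* The supremum is attained because $V$ is stable. The map $\chi_{V|A}$ is local and increases with $V|A$. Suppose $\chi_{V|A}\le\chi_{W|B}$. Each $x\in V$ has $A=\chi_{V|A}(x)\subseteq\chi_{W|B}(x)$, so $A\subseteq B$ and $x|A\in W|A$. Hence the map is an order embedding.

Given a local $\chi$, let $A=\sup_x\chi(x)=\chi(x_*)$ and $V=\{x:\chi(x)=A\}$. This set is stable, and locality gives $\chi_{V|A}\le\chi$. Gluing $x$ on $\chi(x)$ with $x_*$ elsewhere gives an element of $V$, so equality holds.

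Pointwise suprema and complements of local maps are local, so they are the Boolean operations. The statement about gluing follows from the definition of $\chi_{V|A}$. ∎

For $S\in\mathscr F\otimes\mathscr E$ and $x\in X$, put
$$S^x=\{\omega:(\omega,x(\omega))\in S\}.$$
Call $S$ *invisible* if $P(S^x)=0$ for every $x\in X$.

**Proposition 6.** A conditional law $m$ is stable if and only if $m\in\mathsf D$ and $\pi_m$ vanishes on all invisible sets. In that case the stable measure is unique, and for every $S\in\mathscr F\otimes\mathscr E$ there is $x\in X$ with
$$(\omega,x(\omega))\in S\quad\text{a.s. on }\{\pi_m(S\mid\mathscr F)>0\}. \tag{2}$$

*Proof.* Let $[S]$ be the conditional subset corresponding to the local map $x\mapsto S^x$. By Lemma 5, $S\mapsto[S]$ is a Boolean σ-homomorphism whose kernel consists of the invisible sets. It sends $A\times F$ to $L^0_m(F)|A$, so its range lies in $\Sigma$. For a partition $(A_k)$, it sends $\bigcup_k(S_k\cap(A_k\times E))$ to the gluing of the $[S_k]$. Its range is therefore exactly $\Sigma$.

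Suppose $\mu$ represents $m$. Then $\pi(S)=\mathbb E\,\mu([S])$ is a probability that vanishes on invisible sets. Since $\mu$ commutes with gluing, $\mu([S\cap(A\times E)])=1_A\,\mu([S])$. Thus $\pi=\pi_m$ and
$$\mu([S])=\pi_m(S\mid\mathscr F). \tag{3}$$
This proves necessity and uniqueness.

Conversely, suppose $\pi_m$ vanishes on invisible sets. Then (3) defines a countably additive map on $\Sigma$ that commutes with gluing and has total mass one. If $[S]=V|A$, then $A=\sup_yS^y=S^x$ for some $x$. The set $S\setminus(A\times E)$ is invisible, so $\pi_m(S\mid\mathscr F)=0$ off $A$. This proves both the remaining axiom and (2). ∎

**Example 7 (a kernel that is not stable).** Let $\Omega=[0,1]$ with Lebesgue measure. Let $E\subseteq[0,1]^2$ be a Bernstein set, meaning that both $E$ and its complement meet every uncountable compact set. Give $E$ its Borel σ-algebra. Every Borel set disjoint from $E$ is countable, so
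$$\kappa(\omega,B\cap E)=\mathrm{Leb}\{t:(\omega,t)\in B\},\qquad B\subseteq[0,1]^2\text{ Borel},$$
is a well-defined probability kernel.

The set $S=\{(\omega,(a,b)):a=\omega\}$ has $\pi_\kappa(S)=1$, but it is invisible. Indeed, if $P(S^x)>0$, Lusin's theorem gives a compact $L\subseteq S^x$ of positive measure on which $x$ is continuous. Then $x(L)$ is an uncountable compact subset of $E$, which is impossible. Hence $\kappa$ is not stable.

The gap in [JKS] is in the verification of countable additivity. A sequence of rectangles can have conditional union $X$ while leaving an invisible set of positive mass uncovered.

We also need the following classical fact.

**Lemma 8.** Let $m$ be a conditional law with perfect mean over a probability space that need not be complete. Its restriction to any countably generated $\mathscr E_0\subseteq\mathscr E$ is given by a kernel. In particular, $\pi_m$ exists.

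*Proof.* Write $\mathscr E_0=\sigma(f)$ with $f$ real. The usual construction by distribution functions gives a kernel $k$ on $\mathbb R$ with $k(\cdot,B)=m(f^{-1}B)$. Choose a Borel set $B_0\subseteq f(E)$ with $m(f^{-1}B_0)=1$. Modify $k$ on a measurable null set so that $k(\omega,B_0)=1$ for all $\omega$. Then $\kappa(\omega,f^{-1}B)=k(\omega,B)$ is a well-defined kernel on $\mathscr E_0$.

Each instance of countable additivity of $\pi_m$ on rectangles involves only countably many sets. The last assertion follows. ∎

## 3. Proof of Theorem 1

We use two standard theorems.

* **Lifting theorem** [Fr, §341]. On a complete probability space there is a Boolean homomorphism $\ell:\mathfrak A\to\mathscr F$ that selects a representative of each class. It extends to a positive linear selection of representatives on $L^\infty$, also denoted $\ell$.
* **Gleason's theorem** [Gl]. A continuous surjection from a compact Hausdorff space onto an extremally disconnected compact Hausdorff space has a continuous right inverse.

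### Part (a)

**Step 1: reduction to a compact space.** Let $m$ have mean $\lambda=\phi_*\rho$. Define $m(h)\in L^\infty(P)$ for bounded measurable $h$ by linearity and uniform approximation. Since $\mathbb E\,m(h)=\int h\,d\lambda$, this positive operator respects $\lambda$-a.e. equality and bounded monotone limits.

For Borel $B\subseteq K$ put
$$h_B=\frac{d\,\phi_*(1_B\rho)}{d\lambda},\qquad m'(B)=m(h_B).$$
Then $m'$ is a conditional law with mean $\rho$, and $m'(\phi^{-1}F)=m(F)$.

Images of kernels are kernels. Images of stable laws are stable by Proposition 6, because the preimage of an invisible set under $\mathrm{id}\times\phi$ is invisible. We may therefore assume that $E=K$, with its Borel σ-algebra, and that $m$ has Radon mean $\rho$.

**Step 2: $m$ is given by a kernel.** Define Radon probabilities $\kappa_\omega$ by
$$\int g\,d\kappa_\omega=\ell(m(g))(\omega),\qquad g\in C(K).$$
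Let $U$ be open. Taking the supremum over continuous $0\le g\le1_U$ gives $\kappa_\omega(U)\le\ell(m(U))(\omega)$ for every $\omega$.

Choose an increasing sequence of such functions $g_n$ with $\int g_n\,d\rho\to\rho(U)$. Then $m(g_n)\uparrow m(U)$ a.s., and so $\kappa_\cdot(U)=m(U)$ a.s. Dynkin's lemma extends this to each Borel set. Completeness of $P$ gives measurability in $\omega$. Hence $m\in\mathsf K$, and $\pi=\pi_m$ exists.

**Step 3: a set $S$ with $\pi(S)>0$ is not invisible.** Let $\mathcal L$ be the lattice of finite unions of sets $A\times L$ with $A\in\mathscr F$ and $L$ compact. Consider the sets that, together with their complements, can be approximated from inside in $\pi$-measure by countable intersections from $\mathcal L$. They form a σ-algebra. It contains all measurable rectangles because $\rho$ is Radon. Hence there are decreasing sets
$$S_n=\bigcup_{k\le k_n}A_{nk}\times L_{nk},\qquad L_{nk}\ne\emptyset\text{ compact},$$
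whose intersection lies in $S$ and has positive measure. In particular, $A=\bigcap_n\bigcup_kA_{nk}$ has $P(A)>0$.

Let $Z$ be the Stone space of $\mathfrak A$, which is extremally disconnected. Write $\widehat C$ for the clopen set corresponding to $C\in\mathscr F$, and put $\widehat S_n=\bigcup_k\widehat A_{nk}\times L_{nk}$.

These compact sets decrease. To see this, fix $z\in Z$. The finite algebra generated by the $A_{nk}$ and $A_{n+1,k}$ has an atom $C$ with $z\in\widehat C$. The sections of $\widehat S_n$ and $\widehat S_{n+1}$ at $z$ equal those of $S_n$ and $S_{n+1}$ at any point of $C$.

Every $\widehat S_n$ has nonempty sections over $\widehat A$. So the compact set $(\widehat A\times K)\cap\bigcap_n\widehat S_n$ projects onto $\widehat A$. Gleason's theorem gives a continuous $s:Z\to K$, constant off $\widehat A$, such that
$$(z,s(z))\in\bigcap_n\widehat S_n\qquad(z\in\widehat A).$$

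Define $\theta:\Omega\to Z$ by $\theta(\omega)=\{a\in\mathfrak A:\omega\in\ell(a)\}$. Then $\theta^{-1}(\widehat C)=C$ a.s. We claim that $\theta$ is Borel measurable. For open $U\subseteq Z$, let $C$ be the supremum in $\mathfrak A$ of all $C'$ with $\widehat{C'}\subseteq U$. It is the supremum of countably many of them, say $C_j$. Then
$$\bigcup_j\theta^{-1}(\widehat C_j)\subseteq\theta^{-1}(U)\subseteq\theta^{-1}(\widehat C).$$
The outer sets differ by a null set, which proves the claim.

Thus $x=s\circ\theta$ is measurable, and $(\omega,x(\omega))\in\bigcap_nS_n\subseteq S$ for almost every $\omega\in A$. By Proposition 6, $m$ is stable. ∎

### Part (b)

A Baire probability on a compact Hausdorff space extends to a Radon probability. A Radon probability on a Hausdorff space is carried by countably many disjoint compact sets; take for $K$ their topological sum with a point at infinity added. This proves the first assertion.

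Now let $E_i\in\mathfrak R$, and let $\lambda$ be a probability on $\prod_iE_i$ with marginals $\lambda_i=(\phi_i)_*\rho_i$. The densities $B\mapsto h_B$ of Step 1 form a conditional law on $K_i$ over the completion of $(E_i,\lambda_i)$, with mean $\rho_i$. By Step 2 it is given by a kernel $q_i$.

Consider the algebra of functions on $\prod K_i$ spanned by finite products of continuous functions of single coordinates. On it, the functional
$$g\mapsto\int\Big(\int g\;d\bigotimes_iq_i(e_i,\cdot)\Big)\lambda(de)$$
is positive and unital. By the Stone–Weierstrass and Riesz theorems it defines a Radon probability $\rho$ on $\prod K_i$, with marginals $\rho_i$. For finite $J$ and continuous $g_i:K_i\to[0,1]$,
$$\int\prod_{i\in J}g_i\,d\rho=\int\prod_{i\in J}(q_ig_i)(e_i)\,\lambda(de).$$

Both sides are 1-Lipschitz in each $g_i$ for the $L^1(\rho_i)$ norm. So the identity holds for all Borel $g_i:K_i\to[0,1]$. For $g_i=1_{F_i}\circ\phi_i$ we have $q_ig_i=1_{F_i}$ a.e. Hence $\lambda=(\prod\phi_i)_*\rho$. ∎

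Theorem 1 also repairs the integral formula of [JKS, Theorem 4.4] on the original base, provided the state space is enlarged.

**Corollary 9.** Let $E$ be arbitrary, let $\widetilde E=\{0,1\}^{\mathscr E}$, and put $\iota(e)=(1_F(e))_{F\in\mathscr E}$. Every measurable $f:E\to\mathbb R$ factors as $\tilde f\circ\iota$ with $\tilde f$ measurable. For every $E$-valued $\xi$ on an extension of $\Omega$, there is a stable probability measure $\mu$ on $L^0_m(\widetilde E)$ over $\Omega$ such that
$$\mathbb E[f(\xi)\mid\mathscr F]=\int\tilde f\circ x\;\mu(dx)$$
whenever $f(\xi)$ is integrable. The integral is the stable integral of [JKS].

*Proof.* The factorization holds because $\mathscr E=\sigma(\iota)$. Since $\widetilde E\in\mathfrak R$, the conditional distribution of $\iota(\xi)$ is stable. This is the formula for indicators $\tilde f$. Linearity and monotone approximation give the general case. ∎

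## 4. Proof of Theorem 2

### Part (a)

Call a conditional law *tame* if it lies in $\mathsf K$ or has perfect mean. Tame laws lie in $\mathsf D$ by Lemma 8, and their pullbacks are tame.

For an ordinal $\alpha$, let $\Omega_\alpha=\Omega\times E^\alpha$, with product σ-algebra $\mathscr F_\alpha$ and coordinates $\xi_\beta$, $\beta<\alpha$. We regard the $\mathscr F_\alpha$ as an increasing family.

**Lemma 10.** Let $\gamma$ be a limit ordinal, and let $P_\alpha$, $\alpha<\gamma$, be consistent probabilities on the $\mathscr F_\alpha$. Suppose that under $P_{\alpha+1}$ the conditional distribution $m_\alpha$ of $\xi_\alpha$ is tame over the completion of $(\Omega_\alpha,P_\alpha)$. Then the $P_\alpha$ have a common extension to $\mathscr F_\gamma$.

*Proof.* Let $C_j\in\mathscr F_{\alpha_j}$, with $\alpha_j<\gamma$, decrease to $\emptyset$. By Carathéodory's theorem it suffices to show that $P_{\alpha_j}(C_j)\to0$.

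Choose $\mathscr F_\alpha$-measurable versions $g_{\alpha,F}$ of $m_\alpha(F)$. If $m_\alpha$ is given by a kernel $\kappa_\alpha$, also choose null sets $N_{\alpha,F}\in\mathscr F_\alpha$ off which $\kappa_\alpha(\cdot,F)=g_{\alpha,F}$. Otherwise put $N_{\alpha,F}=\emptyset$.

A measurable set involves only countably many coordinates and countably many members of $\mathscr E$. Closing off in countably many steps, we find a countable $J\subseteq\gamma$ and a countable algebra $\mathscr A\subseteq\mathscr E$ with the following properties. Write $\mathscr E_0=\sigma(\mathscr A)$ and $\mathscr G_\alpha=\mathscr F\otimes\mathscr E_0^{\otimes(J\cap\alpha)}$. Then:

* $C_j\in\mathscr G_{\alpha_j}$ for every $j$;
* $g_{\alpha,F}$ and $N_{\alpha,F}$ are $\mathscr G_\alpha$-measurable for $\alpha\in J$ and $F\in\mathscr A$.

For $\alpha\in J$, the restriction $m_\alpha|\mathscr E_0$ is given by a $\mathscr G_\alpha$-measurable kernel $k_\alpha$. In the kernel case, restrict $\kappa_\alpha$ to $\mathscr E_0$ and replace it by a fixed Dirac measure on $\bigcup_{F\in\mathscr A}N_{\alpha,F}$. In the perfect case, $m_\alpha|\mathscr E_0$ is a conditional law over $\mathscr G_\alpha$ by the monotone class theorem, and Lemma 8 applies.

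The Ionescu Tulcea theorem holds for kernels indexed by any countable well-ordered set. To see this, construct the composite kernel by induction on the order type. At a limit type, split the index set into a sequence of consecutive intervals, each contained in a proper initial segment, and apply the usual theorem.

We obtain a probability $Q$ on $\mathscr G_\gamma$ with initial law $P_0$ and transitions $k_\alpha$. By transfinite induction, $Q=P_\alpha$ on $\mathscr G_\alpha$ for each $\alpha<\gamma$. Hence $P_{\alpha_j}(C_j)=Q(C_j)\to0$. ∎

Fix a regular cardinal $\tau>\max(|\mathscr E|,\aleph_0)$. Starting from $P_0=P$, perform $\tau$ rounds. Suppose round $i$ starts at $\Omega_{\alpha_i}$. Well-order the set of all tame laws over its completion. For each of them in turn, adjoin one coordinate whose conditional distribution, given all earlier ones, is the pullback of that law. Successor steps are possible because tame laws lie in $\mathsf D$. Limit steps are possible by Lemma 10.

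Put $\gamma=\sup_{i<\tau}\alpha_i$, which has cofinality $\tau$. Let $(\Omega',\mathscr F',P')$ be the completion of $(\Omega_\gamma,P_\gamma)$.

Let $m$ be tame over $\Omega'$. Choose $\mathscr F_\gamma$-measurable versions $g_F$ and null sets $N_F$ as in the lemma. Together they involve fewer than $\tau$ coordinates, so all are $\mathscr F_{\alpha_i}$-measurable for large $i$. The $g_F$ then define a conditional law $m^i$ over the completion of $\Omega_{\alpha_i}$, whose pullback is $m$.

The law $m^i$ is tame. It has the same mean as $m$, which settles the perfect case. If $m$ is given by a kernel, freeze all coordinates from $\alpha_i$ onwards at a fixed point of $E$. The resulting probabilities have value $g_F$ on $F$ outside $N_F$. They therefore form a kernel over the completion that represents $m^i$.

Now let $S\in\mathscr F'\otimes\mathscr E$. For large $i$ there are $S_1\in\mathscr F_{\alpha_i}\otimes\mathscr E$ and a null set $N$ with $S\triangle S_1\subseteq N\times E$. Let $\xi$ be the coordinate adjoined for $m^i$ in round $i$. Then
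$$P'(S^\xi)=P'(S_1^\xi)=\pi_{m^i}(S_1)=\pi_m(S).$$
So invisible sets are $\pi_m$-null, and $m$ is stable. ∎

### Part (b)

*Suppose $m$ has an i.i.d. sample.* Transport the joint law of $(p,\xi_1,\xi_2,\dots)$ to $\Omega\times E^J$ for every countably infinite $J\subseteq\omega_1$. By (1) these laws are consistent. Any countable family of measurable subsets of $\Omega\times E^{\omega_1}$ involves only countably many coordinates. So the laws define a probability on that space. Let $\Omega'$ be its completion.

For $S\in\mathscr F'\otimes\mathscr E$, invariance under transpositions of coordinates shows that $P'(S^{\xi_\alpha})$ is constant for all large $\alpha<\omega_1$. Call this value $\pi(S)$. Then $\pi$ is a probability that vanishes on invisible sets. By (1),
$$\pi(A\times F)=\int_Am(F)\,dP'$$
for cylinders $A$, and hence for all $A\in\mathscr F'$. Thus the pullback of $m$ is stable.

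*Suppose $m$ becomes stable on an extension.* Replacing $\Omega$ by that extension, we may assume that $m$ is stable. The right side of (1) defines a finitely additive probability $\Pi$ on the algebra generated by rectangular cylinders in $\Omega\times E^{\mathbb N}$. It suffices to prove that $\Pi$ is countably additive. Let $C_j$ decrease in this algebra, with $\inf_j\Pi(C_j)>0$. We find a point in their intersection.

Let $\mathscr A\subseteq\mathscr E$ be a countable algebra containing all the sets used to write the $C_j$. Choose versions such that $m_\omega$ is a finitely additive probability on $\mathscr A$ for every $\omega$. Let $h_{j,n}(\omega,e_1,\dots,e_n)$ be the integral of $1_{C_j}$ over the coordinates after the $n$th, each with respect to $m_\omega$. This integral is a finite sum. The measurable functions $h_{j,n}$ decrease in $j$ to a limit $h_n$.

For $x_1,\dots,x_n\in X$, we have
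$$\mathbb E_{\pi_m}\big[h_{n+1}(\omega,x_1(\omega),\dots,x_n(\omega),e)\mid\mathscr F\big]=h_n(\omega,x_1(\omega),\dots,x_n(\omega)). \tag{4}$$
Indeed, the corresponding identity for $h_{j,n+1}$ and $h_{j,n}$ holds because the integrand is a finite sum of terms $a(\omega)1_F(e)$. Bounded convergence gives (4).

The set $A=\{h_0>0\}$ has positive measure, since $\mathbb E h_0=\inf_j\Pi(C_j)$. By (4) and (2), we can choose $x_1,x_2,\dots$ recursively so that $h_n(\cdot,x_1,\dots,x_n)>0$ a.s. on $A$. Pick $\omega$ at which all these inequalities hold. If $C_j$ involves only the first $n$ coordinates, then $1_{C_j}=h_{j,n}\ge h_n$. Hence $(\omega,x_1(\omega),x_2(\omega),\dots)$ lies in every $C_j$. ∎

### Part (c)

The formula clearly implies exchangeability. Conversely, let $Q$ be exchangeable, with coordinates $\xi_k$. Put
$$m(F)=\limsup_n\frac1n\sum_{k\le n}1_F(\xi_k),\qquad\mathscr G=\sigma(m(F):F\in\mathscr E).$$
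Apply the classical de Finetti theorem to finite partitions of $E$. It gives (1) for every $A$ determined by finitely many of the $m(F)$, and hence for every $A\in\mathscr G$. So $m(F)=Q(\xi_1\in F\mid\mathscr G)$ is a conditional law over the completion of $\mathscr G$, with i.i.d. sample $(\xi_k)$. Part (b) finishes the proof. ∎

## 5. Proof of Theorem 3

In both (A) and (B), the implication 1 ⇒ 2 is trivial.

### (A), 2 ⇒ 3

Let $f:E\times[0,1]\to\mathbb R$ be measurable, with law $\nu$. Write $f(e,t)=f_0(g(e),t)$, where $g:E\to\mathbb R$ is measurable and $f_0$ is Borel. Take as base the completion of $(\mathbb R,\nu)$. The conditional distribution $m$ of $e$ given $f$ has mean $\lambda$, so it is stable.

The Borel set $\{(r,y,t):r=f_0(y,t)\}$ contains a union $L=\bigcup L_n$ of compact sets that carries the law of $(f,g,t)$. Its projection $L'$ to the first two coordinates is σ-compact. For $(r,y)\in L'$, let $v(r,y)$ be the least point of the first nonempty section $(L_n)_{(r,y)}$. Put $v=0$ elsewhere. The function $v$ is Borel.

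The set $\{(r,e):(r,g(e))\in L'\}$ has $\pi_m$-measure one. By (2) there is a measurable $x$ with $(r,g(x(r)))\in L'$ a.e. Then
$$s(r)=\big(x(r),\,v(r,g(x(r)))\big)$$
is a measurable section of $f$.

### (A), 3 ⇒ 1

Applying condition 3 to functions of $e$ alone shows that $\lambda$ is perfect. So if $m$ has mean $\lambda$, then $\pi_m$ exists by Lemma 8. Let $\pi_m(S)>0$. We show that $S$ is not invisible.

Write $S=(u\times\mathrm{id})^{-1}S_0$, with $u:\Omega\to[0,1]$ measurable and $S_0\in\mathscr B\otimes\mathscr E$. Under $\pi_m$, the real variable $u$ has a regular conditional distribution given $e$. Let $g(e,\cdot)$ be its quantile function. Then $(g(e,t),e)$ under $\lambda\otimes\mathrm{Leb}$ has the law of $(u,e)$ under $\pi_m$.

Put $f(e,t)=g(e,t)$ if $(g(e,t),e)\in S_0$, and $f(e,t)=2$ otherwise. The law $\nu$ of $f$ satisfies
$$\nu(B)=\pi_m\big(S\cap(u^{-1}B\times E)\big)\le P(u\in B)\qquad(B\subseteq[0,1]\text{ Borel}).$$
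Let $B_0\subseteq[0,1]$ be a Borel version of the set where the density of $\nu|_{[0,1]}$ with respect to $u_*P$ is positive. Then $P(u\in B_0)>0$, and the two measures are equivalent on $B_0$.

Let $x_0$ be the $E$-component of a measurable section of $f$. By the definition of $f$, we have $(r,x_0(r))\in S_0$ for almost all $r\in B_0$. Put $x=x_0\circ u$ on $u^{-1}B_0$, and let $x$ be constant elsewhere. The map $x$ is measurable, by equivalence of the measures and completeness of $P$. Moreover $P(S^x)\ge P(u\in B_0)>0$. Proposition 6 now shows that $m$ is stable.

### (B)

The implication 3 ⇒ 1 follows from Theorem 2(a). For 2 ⇒ 3, suppose $f:E\to\mathbb R$ witnesses that $\lambda$ is not perfect, and put $\nu=f_*\lambda$. Choose a Borel set $B\subseteq f(E)$ of maximal measure, so that $\nu(B)<1$. The set
$$H=B\cup(\mathbb R\setminus f(E))$$
has outer measure one, so it carries the trace probability $\nu_H$.

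On $E\times H\times\{0,1\}$, let the coordinates $\xi,\eta,\varepsilon$ be independent, with laws $\lambda$, $\nu_H$ and the uniform law. Define
$$y_\varepsilon=f(\xi),\qquad y_{1-\varepsilon}=\eta .$$
Given either value of $\varepsilon$, the pair $(y_0,y_1)$ has law $\nu\otimes\nu$. So $\varepsilon$ is independent of $\mathscr G=\sigma(y_0,y_1)$.

Take as base the same set with the completion of $\mathscr G$. Let $m$ be the conditional distribution of $\xi$. Its mean is $\lambda$, and
$$m(f^{-1}C)=\tfrac12\big(1_C(y_0)+1_C(y_1)\big)\qquad(C\subseteq\mathbb R\text{ Borel}).$$

Suppose $m$ becomes stable on an extension $p$. For $i=0,1$, the set $\{(\omega',e):f(e)=y_i(p(\omega'))\}$ has conditional probability at least $1/2$. By (2), both $y_0\circ p$ and $y_1\circ p$ lie in $f(E)$ a.s.

However, the event $\{y_0\notin B,\ y_1\notin B\}$ has probability $(1-\nu(B))^2>0$. At each of its points, one of the $y_i$ equals $\eta\in H\setminus B$, which lies outside $f(E)$. This is a contradiction.

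### (C)

If $E\in\mathfrak R$, then $\mathsf D\subseteq\mathsf S$ over every base by Theorem 1. By (B), this inclusion implies that every probability on $E$ is perfect.

Finally, let $\lambda$ be perfect, and write $\mathscr E=\sigma(f)$ with $f:E\to[0,1]$. Choose a Borel set $B\subseteq f(E)$ of full $f_*\lambda$-measure. Let $\phi:[0,1]\to E$ be any right inverse of $f$ on $B$, constant off $B$. Then $f\circ\phi$ is Borel, so $\phi$ is measurable. Also $\lambda=\phi_*(f_*\lambda)$, so $\lambda$ is a Radon image. ∎

**Remark.** Conditions (A) and (B) differ. Lebesgue measure on the *Lebesgue* σ-algebra of $[0,1]^2$ is perfect. A measurable section of the first coordinate would be, almost everywhere, a parametrization of the graph of a measurable function. All subsets of that graph are null, hence measurable. Taking preimages would make every subset of $[0,1]$ Lebesgue measurable. So (A) fails.

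## 6. Proof of Theorem 4

### Part (a)

Assume $(*)$ and let $m\in\mathsf D$. Write an invisible set as $S=(u\times\mathrm{id})^{-1}S_0$, with $u$ real. Choose $c:\mathbb R\to E$ with $(r,c(r))\in S_0$ whenever the section of $S_0$ at $r$ is nonempty. By $(*)$, the map $x=c\circ u$ is measurable. Since $S\subseteq S^x\times E$, we get $\pi_m(S)\le P(S^x)=0$. Thus $\mathsf K\subseteq\mathsf D\subseteq\mathsf S$.

Conversely, assume $\mathsf K\subseteq\mathsf S$ for all $E$, and let $u$ be a real random variable. Put $\vartheta=\max(|\Omega|,\aleph_0)$ and $E=\mathbb R\times T$, where $|T|>\vartheta$. Let $\mathscr E$ consist of the sets $F$ such that
$$|F\triangle(B_F\times T)|\le\vartheta$$
for some Borel set $B_F$. This is a σ-algebra, the set $B_F$ is unique, and $F\mapsto B_F$ is a σ-homomorphism. Hence $\kappa(\omega,F)=1_{B_F}(u(\omega))$ is a probability kernel.

The set $\{(\omega,(r,t)):r=u(\omega)\}$ has $\pi_\kappa$-measure one. By (2), some measurable $x:\Omega\to E$ has first coordinate $u$ a.s. For any $M\subseteq\mathbb R$, the set $F=x(\Omega)\cap(M\times T)$ has cardinality at most $\vartheta$, so it is measurable. Its preimage $x^{-1}F$ differs from $u^{-1}M$ within a null set. This proves $(*)$.

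### Part (b)

Let $\Omega$ be purely atomic. A conditional law is an ordinary probability on each atom, so $\mathsf C=\mathsf K$. Every real random variable is a.s. countably valued, so $(*)$ holds. By (a), $\mathsf S=\mathsf K$.

Now suppose $\Omega$ is not purely atomic. We construct a stable law that is not given by a kernel. We may assume that $\Omega$ is atomless, since a fixed Dirac measure can be used on the atomic part. Let $u:\Omega\to[0,1]$ be uniformly distributed.

By Grzegorek's theorem ([Gz]; see also [Fr, §439]), some set $T\subseteq[0,1]$ of positive outer Lebesgue measure has the same cardinality as a universally null set of reals. Let $\nu$ be the normalized trace of Lebesgue measure on the Borel sets of $T$. Then $\nu$ has no countably additive extension to all subsets of $T$. Such an extension would vanish on points, and a bijection would transport it to the universally null set.

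Put $E=[0,1]\times T$ and $\mathscr E_0=\mathscr B\otimes\mathscr B(T)$. Let $\mathscr E$ be the σ-algebra of sets that agree with a member of $\mathscr E_0$ outside $C\times T$, for some countable $C$. For each $t\in T$, the map $x_t=(u,t)$ is measurable.

Every $S\in\mathscr F\otimes\mathscr E$ agrees with a member of $\mathscr F\otimes\mathscr E_0$ outside $\Omega\times C\times T$, for some countable $C$. Since $P(u\in C)=0$, Fubini's theorem shows that $t\mapsto P(S^{x_t})$ is Borel. Therefore
$$\pi(S)=\int_TP(S^{x_t})\,\nu(dt)$$
is a probability with first marginal $P$ that vanishes on invisible sets. By Proposition 6, the law $m(F)=\pi(\Omega\times F\mid\mathscr F)$ is stable. On $\mathscr E_0$ it is given by $\delta_{u(\omega)}\otimes\nu$.

Suppose a kernel $\kappa$ represented $m$ on $\mathscr E$. Since $\mathscr E_0$ is countably generated, there would be an $\omega$ with $\kappa(\omega,\cdot)|\mathscr E_0=\delta_{u(\omega)}\otimes\nu$. Then
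$$M\mapsto\kappa(\omega,\{u(\omega)\}\times M)$$
would extend $\nu$ to all subsets of $T$, a contradiction. ∎
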